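\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage,enumerate}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{prop}[Thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hp}{\mathbb{H}_+}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\begin{document}
\title{The CR boundary Yamabe problem on domains in $\mathbb{S}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{CR Yamabe problem; $p$-mean curvature; Neumann problem; Sobolev trace inequality}
\subjclass[2020]{Primary 58J32; Secondary 32V20, 35H20, 35R03}
\begin{abstract}
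We solve the CR boundary Yamabe problem on every domain in $\mathbb{S}^3$ with smooth noncharacteristic boundary. More generally, on a compact CR three-manifold with noncharacteristic boundary, the boundary Yamabe constant is attained whenever it is finite and a CR invariant curvature of the boundary is positive at one point. We also construct a manifold on which this curvature is negative and there is no minimizer.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M^3,T^{1,0},\theta)$ be a compact connected pseudohermitian manifold with smooth nonempty boundary $\Sigma$. We always assume that $\Sigma$ is noncharacteristic, i.e.\ nowhere tangent to the contact distribution. Let $R$ be the Tanaka--Webster scalar curvature, $H$ the $p$-mean curvature of $\Sigma$ and $\nu$ the inward horizontal unit normal. Set $L:=\Delta_b+\frac R4$ and $B:=-\nabla_\nu+\frac H3$. The CR boundary Yamabe problem asks for a positive solution of
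\begin{equation}\label{P3}
Lu=0\ \text{ in }M,\qquad Bu=cu^2\ \text{ on }\Sigma,
\end{equation}
with $c$ constant. For such a $u$, the contact form $u^2\theta$ is scalar flat and $\Sigma$ has constant $p$-mean curvature. We treat at the same time the problem
\begin{equation}\label{P4}
Lu=cu^3\ \text{ in }M,\qquad Bu=0\ \text{ on }\Sigma,
\end{equation}
which asks for constant scalar curvature and $p$-minimal boundary. Let
\[
\mF(u):=\int_M\Big(|\nabla_bu|^2+\frac R4u^2\Big)\,\theta\wedge d\theta+\frac13\oint_\Sigma Hu^2\,d\sigma .
\]
Write $\|u\|_3$ for the norm of $L^3(\Sigma,d\sigma)$ and $\|u\|_4$ for the norm of $L^4(M,\theta\wedge d\theta)$. Then \eqref{P3} and \eqref{P4} are the Euler--Lagrange equations for the CR invariants
\[
Y_q(M):=\inf\{\mF(u):\|u\|_q=1\},\qquad q=3,4 .
\]

\begin{Thm}\label{thm:sphere}
Let $\Omega\subset\mathbb{S}^3$ be a domain with smooth nonempty noncharacteristic boundary. Then $Y_3(\overline\Omega)$ and $Y_4(\overline\Omega)$ are attained by positive functions in $C^\infty(\overline\Omega)$. In particular, \eqref{P3} and \eqref{P4} have smooth positive solutions on $\overline\Omega$.
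\end{Thm}

Problem \eqref{P3} was posed by Case, Chen, Wang, Yang and Yung \cite{CCWYY}. They showed that $Y_3(M)$ is finite exactly when the first Dirichlet eigenvalue $\lambda_{1,D}(L)$ is positive. On the domain bounded by the Clifford torus they solved the linear Neumann problem and found an explicit torus-invariant solution of \eqref{P3}. A variational CR Yamabe problem with boundary had been formulated earlier by Dragomir \cite{Dragomir}. The Riemannian problems are those of Escobar \cite{Escobar1,Escobar2}, and the problem on closed CR manifolds is that of Jerison and Lee \cite{JL87}. We know of no earlier general existence theorem for \eqref{P3} or \eqref{P4} with $c>0$.

Theorem \ref{thm:sphere} comes from a criterion that holds on every $M$. Let $Y_q^+$ be the analogue of $Y_q$ on a vertical half-space $\Hp$ of the Heisenberg group. Let $A_{11}$ be the pseudohermitian torsion, and let $H_{cr}$ be the curvature of $\Sigma$ studied by Cheng, Yang and Zhang \cite{CYZ}. It is recalled in \eqref{Hcr}, and its sign does not depend on the contact form.

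\begin{Thm}\label{thm:main}
Let $q\in\{3,4\}$. If $q=3$, assume that $\lambda_{1,D}(L)>0$.
\begin{enumerate}[(a)]
\item $Y_q(M)\le Y_q^+$. If the inequality is strict, then $Y_q(M)$ is attained by a positive function in $C^\infty(M)$.
\item If $H_{cr}>0$ at some point of $\Sigma$, then $Y_q(M)<Y_q^+$.
\item If $R>4|A_{11}|$ along a component of $\Sigma$, then $H_{cr}>0$ at some point of $\Sigma$.
\end{enumerate}
\end{Thm}

In \cite{Escobar1,Escobar2,JL87} the extremals of the model inequality are explicit. On $\Hp$ they are not known, and we do not determine them. We show instead that an extremal is asymptotic to a multiple of the Neumann function of $\Hp$. The energy of a bubble of size $\eps$ then contains a term of order $\eps^2\log(1/\eps)$ that depends only on this tail, and its coefficient is a universal multiple of $H_{cr}$. A logarithm of the same order appears in the four-dimensional Riemannian problem \cite{Marques}. Here the coefficient is the integral of a sign-changing expression in a parabolic cylinder function, and the main point is to prove that it is negative.

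The hypothesis in (b) cannot be removed, so minimization does not solve \eqref{P3} in general.

\begin{Thm}\label{thm:example}
There is a pseudohermitian structure on $M=[0,d]\times\T^2$ with $R>0$, whose boundary is noncharacteristic and has $H=0$ and $H_{cr}<0$, such that $Y_3(M)=Y_3^+$ and $Y_3(M)$ is not attained.
\end{Thm}

On closed CR three-manifolds, a failure of attainment caused by a different mechanism was found by Cheng, Malchiodi and Yang \cite{CMY}. Our last result shows that Theorem \ref{thm:sphere} gives new solutions even on the domain of \cite{CCWYY}.

\begin{prop}\label{prop:clifford}
On $\{(\zeta^1,\zeta^2)\in\mathbb{S}^3:|\zeta^1|\le|\zeta^2|\}$, no minimizer of $Y_3$ or $Y_4$ is invariant under the rotations of $\zeta^2$.
\end{prop}

We do not settle whether \eqref{P3} and \eqref{P4} always have non-minimizing solutions in the remaining case, where $Y_q(M)=Y_q^+$ and $H_{cr}\le0$ on $\Sigma$. Nor do we treat characteristic points or higher dimensions.

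Section \ref{sec:setup} fixes notation and constructs normal coordinates. Section \ref{sec:reg} proves regularity and the existence criterion. In Section \ref{sec:half} we study the extremals on $\Hp$, and in Section \ref{sec:log} we compute the logarithmic coefficient. Theorems \ref{thm:sphere} and \ref{thm:main} and Proposition \ref{prop:clifford} are proved in Section \ref{sec:proof}, and Theorem \ref{thm:example} in Section \ref{sec:example}.

\section{Setup and notations}\label{sec:setup}

\subsection{Pseudohermitian geometry}
We use the normalizations of \cite{CCWYY}. The horizontal metric is $d\theta(\cdot,J\cdot)$, the sublaplacian is $\Delta_b=\nabla_b^*\nabla_b$, and $d\sigma=|\iota_\nu(\theta\wedge d\theta)|$. We write $d\mu_3:=d\sigma$ and $d\mu_4:=\theta\wedge d\theta$. The space $S^{1,2}(M)$ is the completion of $C^\infty(M)$ for the norm $\|u\|_{L^2}+\|\nabla_bu\|_{L^2}$. We have $\mF^{w^2\theta}(u)=\mF^\theta(wu)$, and $\|\cdot\|_q$ transforms in the same way.

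Along $\Sigma$ put $e_2:=\nu$ and $e_1:=-J\nu$, so that $e_1$ is tangent to $\Sigma$ and $\nabla_{e_1}e_1=H\nu$. Define $\alpha$ by $T+\alpha\nu\in T\Sigma$, where $T$ is the Reeb field, and compute $A_{11}$ in the frame $(e_1-ie_2)/\sqrt2$. Then
\begin{equation}\label{Hcr}
H_{cr}:=e_1\alpha+\frac14\alpha^2+\frac13H^2+\frac14R-\Imag A_{11}.
\end{equation}
This is the function of \cite{CYZ}, where the metric is $\frac12d\theta(\cdot,J\cdot)$. If $\hat\theta=e^{2f}\theta$, and subscripts on $f$ denote covariant derivatives along $e_1,e_2$, then \cite[Section 2]{CYZ}
\begin{align*}
e^f\hat\alpha&=\alpha+2f_1, & e^{2f}\hat R&=R-4(f_{11}+f_{22}+f_1^2+f_2^2),\\
e^f\hat H&=H-3f_2, & e^{2f}\Imag\hat A_{11}&=\Imag A_{11}+f_{11}-f_{22}-2f_1^2+2f_2^2 .
\end{align*}
Since $e_1e_1f=f_{11}+Hf_2$, it follows that $\hat H_{cr}=e^{-2f}H_{cr}$.

\subsection{The half-space}
Let $\Hp:=\{(x,y,t)\in\R^3:x\ge0\}$, with contact form and orthonormal frame
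\[
\theta_0:=dt+x\,dy,\qquad X_1:=\partial_x,\qquad X_2:=\partial_y-x\partial_t .
\]
Set $\delta_r(x,y,t):=(rx,ry,r^2t)$ and $\rho:=(x^4+y^4+t^2)^{1/4}$. We write $\omega=(y,t)$. The Fourier transform is always taken in $\omega$, with dual variable $\xi=(\eta,\tau)$, and $|\xi|:=|\eta|+|\tau|^{1/2}$. Let
\[
\mE(u):=\int_{\Hp}(X_1u)^2+(X_2u)^2,\qquad Y_q^+:=\inf\{\mE(u):\|u\|_q=1\}.
\]
Here $u$ ranges over the completion $\dot S^{1,2}$ of $C_c^\infty(\Hp)$ for $\mE$, and no boundary condition is imposed. Both $\mE$ and $\|\cdot\|_q$ are invariant under translations in $\omega$ and under $u\mapsto r\,u\circ\delta_r$.

Apply the $L^1$ Sobolev inequality $\|v\|_{L^{4/3}}\le C\|\nabla_bv\|_{L^1}$ of the Heisenberg group \cite{CDG} to the extension of $v$ by zero. Since $\oint|v|\le\int|X_1v|$, the same inequality holds on $\Hp$. Taking $v=|u|^3$, and using $\oint|u|^3\le3\|u\|_4^2\|X_1u\|_{L^2}$, we get
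\begin{equation}\label{sobolev}
\|u\|_3^2+\|u\|_4^2\le C\,\mE(u).
\end{equation}
Thus $Y_q^+>0$.

Next let $\kappa\in[0,1]$, and let $v$ solve $v''=-\kappa v$ with $v(0)=\eta$ and $v'(0)=-\tau$. If $\lambda:=|\eta|+|\tau|\ge1$, then $|v|+|v'|\ge c\lambda$ and $|v''|\le C\lambda$ on $[0,1]$. Hence $v^2\ge c\lambda$ on at least half of any subinterval of length $\lambda^{-1/2}$. Poincar\'e's inequality on these intervals gives
\begin{equation}\label{subell}
\int_0^1\big(|f'|^2+v^2|f|^2\big)\,dx\ge c\,(|\eta|+|\tau|)\int_0^1|f|^2\,dx .
\end{equation}
Let $\|\cdot\|_{(s)}$ be the norm of $L^2(dx;H^s(\R^2))$, and let $|\cdot|_{(s)}$ be the $H^s(\R^2)$ norm of the trace. By \eqref{subell} with $\kappa=0$ and the inequality $|f(0)|^2\le2\|f\|_{L^2}\|f'\|_{L^2}$,
\begin{equation}\label{gain}
\|u\|_{(1/2)}+|u|_{(1/4)}\le C\|u\|_{S^{1,2}}\qquad\text{if }\supp u\subset\{x\le1\}.
\end{equation}

\subsection{Normal coordinates}
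The next lemma is in the spirit of the normal coordinates of \cite{JL89}. We give $x,y$ weight one and $t$ weight two.

\begin{Lem}\label{lem:normal}
Near any point of $\Sigma$ there are coordinates centered at that point in which $M=\{x\ge0\}$ and $\theta_0$ is a positive multiple of $\theta$, and such that the following holds. With respect to $\theta_0$ we have $|\nabla_bu|^2=a^{ij}X_iu\,X_ju$, and for a constant $K$,
\[
(a^{ij})=\diag(1-Kx^2,1+Kx^2)+O(\rho^3),\quad R=K+O(\rho),\quad H=O(\rho^2),\quad H_{cr}(0)=K/4 .
\]
\end{Lem}

\begin{proof}
Choose coordinates $(y,t)$ on $\Sigma$ with $\partial_y$ horizontal and $\theta(\partial_t)>0$. Extend them along the flow of an inward horizontal vector field $\partial_s$. Then $\theta$ is a positive multiple of $dt+\varphi\,dy$, where $\varphi=0$ on $\Sigma$ and $\partial_s\varphi\ne0$. Change the sign of $y$ if necessary and take $x:=\varphi$. The CR structure is now encoded by a positive symmetric matrix $a$ of determinant one. The maps
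\[
(x,y,t)\mapsto(\lambda x,\ \lambda^{-1}y+\beta x,\ t-\tfrac12\lambda\beta x^2),\qquad\lambda>0,
\]
preserve $\theta_0$ and $\Hp$, and one of them makes $a(0)=I$.

For a function $\phi$, the contact vector field $\phi\,\partial_t-(X_2\phi)X_1+(X_1\phi)X_2$ is tangent to $\{x=0\}$ if $\partial_y\phi=0$ there. Suppose that $\phi$ is a homogeneous polynomial of weight $j+2$, with $j\ge1$. Pulling back by the time-one flow does not change the terms of $a$ of weight less than $j$. Computing the Lie derivative of $X_1\otimes X_1+X_2\otimes X_2$ shows that it adds
\[
\mathcal D\phi:=\big((X_1X_2+X_2X_1)\phi,\ (X_1^2-X_2^2)\phi\big)
\]
to the part of $(a^{11},-a^{12})$ of weight $j$.

The images under $\mathcal D$ of $x^3,\ x^2y,\ xy^2,\ xt$ are $(0,6x),\ (4x,2y),\ (4y,-2x),\ (-3x,0)$. They span all pairs of weight one, so we can arrange that $a=I+O(\rho^2)$. The images of $x^4,\ x^3y,\ x^2y^2,\ xy^3,\ x^2t,\ xyt,\ t^2$ are
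\begin{gather*}
(0,12x^2),\quad(6x^2,6xy),\quad(8xy,2y^2-2x^2),\quad(6y^2,-6xy),\\
(-5x^2,2t),\quad(2t-3xy,2x^2),\quad(-2t,-2x^2).
\end{gather*}
Together with $(x^2,0)$ they span all pairs of weight two. Since $\det a=1$, this gives the asserted form of $a$.

The matrix $a_K:=\diag(1-Kx^2,(1-Kx^2)^{-1})$ does not depend on $t$, so it defines a torsion-free structure. This structure lies over the surface with metric $dx^2/(1-Kx^2)+(1-Kx^2)\,dy^2$, which has curvature $K$ and in which $\{x=0\}$ is a geodesic. So $R=K$ and $H=0$ for $a_K$. Now $a\circ\delta_\eps=a_K\circ\delta_\eps+O(\eps^3)$ in $C^\infty$, and $H,R,A_{11}$ scale with weights $1,2,2$. Hence $H=O(\rho^2)$, $R=K+O(\rho)$ and $A_{11}(0)=0$. Finally $\alpha=0$, because $T=\partial_t$ is tangent to $\Sigma$.
\end{proof}

Near an interior point, Darboux's theorem gives a similar chart in the interior of $\Hp$. By \eqref{sobolev} and \eqref{gain}, $S^{1,2}(M)$ embeds continuously in $L^4(M)$ and $L^3(\Sigma)$, and compactly in $L^2(M)$ and $L^2(\Sigma)$.

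\section{Regularity and a criterion for existence}\label{sec:reg}

The arguments of this section adapt those of Brezis--Kato \cite{BK}, Kohn--Nirenberg \cite{KN} and Aubin \cite{Aubin}.

\begin{Lem}\label{lem:reg}
Let $O'\Subset O$ be relatively open subsets of $M$ or of $\Hp$. Let $u\in S^{1,2}(O)$ be a weak solution of $Lu=c_1u^3$, $Bu=c_2u^2$, where $|c_1|+|c_2|\le C_0$.
\begin{enumerate}[(a)]
\item The function $u$ is smooth up to the boundary, and its $C^k(O')$ norm is bounded in terms of $\sup_O|u|$.
\item There are $\eps_0,C>0$, independent of $u$, such that $\sup_{O'}|u|\le C\|u\|_{L^1(O)}$ whenever $\|u\|_{L^4(O)}+\|u\|_{L^3(O\cap\Sigma)}\le\eps_0$.
\item If $O$ is connected, $u\ge0$ and $u\not\equiv0$, then $u>0$ on $O$, including its points on $\Sigma$.
\end{enumerate}
\end{Lem}

\begin{proof}
Regard the equations as linear, with potentials $c_1u^2\in L^2$ and $c_2u\in L^3(\Sigma)$. Test with $\chi^2u\min(|u|,N)^2$, where $\chi$ is a cutoff, and put $w:=\chi u\min(|u|,N)$. The potentials contribute at most $C(\|u\|_{L^4(O)}^2\|w\|_4^2+\|u\|_{L^3(O\cap\Sigma)}\|w\|_3^2)$, which \eqref{sobolev} absorbs if $\eps_0$ is small. Letting $N\to\infty$ bounds $u$ locally in $L^8$ and in $L^6(\Sigma)$. The potentials are then subcritical, and Moser's iteration gives (b). The smallness hypothesis holds near each point, so $u$ is locally bounded.

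For (a), work in a chart and let $\Lambda:=(1-\partial_y^2-\partial_t^2)^{1/2}$, which commutes with $X_1$ and $X_2$. Suppose that $\Lambda^s(\chi u)\in S^{1,2}$ for every cutoff $\chi$; this is true for $s=0$. By \eqref{gain}, $\|\chi u\|_{(s+1/2)}$ and $|\chi u|_{(s+1/4)}$ are finite. The same holds with $u^2$ or $u^3$ in place of $u$, since $H^{s'}\cap L^\infty$ is an algebra with $\|fg\|_{H^{s'}}\le C(\|f\|_{L^\infty}\|g\|_{H^{s'}}+\|g\|_{L^\infty}\|f\|_{H^{s'}})$. Therefore $v:=\chi u$ satisfies
\[
\int a^{ij}X_iv\,X_j\phi=\int\big(f\phi+h^jX_j\phi\big)+\oint g\phi,\qquad \|f\|_{(s)}+\|h\|_{(s+1/2)}+|g|_{(s+1/4)}<\infty .
\]
Take $\phi=P^2v$ with $P:=\Lambda^{s+1/4}(1+\delta\Lambda)^{-s-1}$. The commutators $[P,a^{ij}]$ have order $s-\frac34$, uniformly in $\delta\in(0,1)$, so
\[
\|\nabla_bPv\|_{L^2}^2\le C\big(\|\nabla_bv\|_{(s)}^2+\|h\|_{(s+1/4)}^2+\|f\|_{(s)}\|v\|_{(s+1/2)}+|g|_{(s+1/4)}|v|_{(s+1/4)}\big).
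\]
Letting $\delta\to0$ gives $\Lambda^{s+1/4}v\in S^{1,2}$. By induction, all $\omega$-derivatives of $u$ and $\partial_xu$ are locally in $L^2$. Since $a^{11}>0$, the equation then controls the remaining derivatives. Each step is quantitative, which proves (a).

In (c), interior positivity is Bony's strong maximum principle \cite{Bony}. At a boundary zero, the boundary condition gives $\nabla_\nu u=0$. This contradicts Hopf's lemma, which holds because $\Sigma$ is noncharacteristic.
\end{proof}

\begin{prop}\label{prop:aubin}
Under the assumptions of Theorem \ref{thm:main}, if $Y_q(M)<Y_q^+$, then $Y_q(M)$ is attained by a smooth positive function.
\end{prop}

\begin{proof}
Let $\delta>0$. Cover $M$ by finitely many charts, dilated so that $\theta=\theta_0$ and $a=I$ at their centers, and take a subordinate partition $\sum\chi_i^2=1$. We have $\|u\|_q^2\le\sum\|\chi_iu\|_q^2$. If the charts are small enough, then
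\begin{equation}\label{almost}
(Y_q^+-\delta)\|u\|_q^2\le\|\nabla_bu\|_{L^2}^2+C_\delta\|u\|_{L^2}^2 .
\end{equation}

Let $u_j\ge0$ be a minimizing sequence with $\|u_j\|_q=1$. It is bounded in $S^{1,2}$. Otherwise a subsequence of $u_j/\|u_j\|_{S^{1,2}}$ would converge weakly to some $v$ with $\|v\|_q=0$ and $\mF(v)\le0$, and $v\neq0$ by the compact embeddings. This is impossible if $q=4$, and it contradicts $\lambda_{1,D}(L)>0$ if $q=3$.

Pass to a subsequence such that $u_j\rightharpoonup u$ and $\|u_j-u\|_q\to b$, and put $Y:=Y_q(M)$. The Brezis--Lieb lemma \cite{BL} gives $\|u\|_q^q+b^q=1$. By \eqref{almost} and the compact embeddings,
\[
Y=\mF(u)+\lim\|\nabla_b(u_j-u)\|_{L^2}^2\ge Y\|u\|_q^2+Y_q^+b^2 .
\]
If $Y\ge0$, use $\|u\|_q^2\ge1-b^2$; if $Y<0$, use $\|u\|_q\le1$. In both cases $b=0$, so $u$ is a minimizer. It is smooth and positive by Lemma \ref{lem:reg}.
\end{proof}

\section{The extremal function on the half-space}\label{sec:half}

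\subsection{The Neumann function}
The decaying solution of $D''=z^2D$ is the parabolic cylinder function
\[
D(z):=e^{-z^2/2}\int_0^\infty r^{-1/2}e^{-r^2-2zr}\,dr .
\]
Put $m:=-D'/D$. This is the symbol of the magnetic Dirichlet-to-Neumann operator of the half-plane \cite{HN}. It satisfies
\begin{equation}\label{m}
m'=m^2-z^2,\qquad m(z)=\min_{f(0)=1}\int_0^\infty\big(f'^2+(z+s)^2f^2\big)\,ds>0,
\end{equation}
and the minimizer is $f_z(s):=D(z+s)/D(z)$. Laplace's method gives
\begin{equation}\label{masym}
m(z)=|z|+\frac1{2z}+O(|z|^{-3})\quad(z\to\pm\infty),\qquad \frac{D(-z)}{D(z)}\sim\sqrt2\,e^{z^2}\quad(z\to+\infty).
\end{equation}

For $\xi\ne0$, let $g_\xi$ be the decaying solution of $g''=(\eta-x\tau)^2g$ on $x\ge0$ with $g'(0)=-1$. It depends continuously on $\xi$. For $\tau\neq0$,
\begin{equation}\label{gxi}
g_\xi(x)=\frac{f_z(s)}{|\tau|^{1/2}m(z)},\qquad s=|\tau|^{1/2}x,\quad z=-\frac{\eta\sgn\tau}{|\tau|^{1/2}} .
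\end{equation}
Since $m(z)$ is comparable to $1+|z|$ and $f_z(s)=\exp(-\int_z^{z+s}m)$, we have
\begin{equation}\label{gbound}
|\xi|\,|g_\xi(x)|+|g_\xi'(x)|\le Ce^{-c|\xi|x}.
\end{equation}
The Neumann function $G$ of $\Hp$ is defined by $\widehat G(x,\xi)=g_\xi(x)$.

\begin{prop}\label{prop:extremal}
The constant $Y_q^+$ is attained by a smooth positive function $U$ with $\|U\|_q=1$. There is $F>0$ such that
\[
U_r:=r^2\,U\circ\delta_r\longrightarrow FG\quad\text{in }C^\infty_{loc}(\Hp\setminus\{0\})\text{ as }r\to\infty .
\]
In particular, $U\le C(1+\rho)^{-2}$ and $|\nabla_bU|\le C(1+\rho)^{-3}$. On $\Hp\setminus\{0\}$, the function $G$ is smooth, positive and homogeneous of degree $-2$.
\end{prop}

\subsection{Existence}
We follow the concentration-compactness method of Lions \cite{Lions}. Let $S$ be the best constant in $S\|v\|_{L^4}^2\le\|\nabla_bv\|_{L^2}^2$ on the whole Heisenberg group. Given $v$, choose a plane $\{x=c\}$ that bisects $\int v^4$. Each side is equivalent to $\Hp$, by the maps $(x-c,y,t+cy)$ and $(-x,-y,t)$. Hence $S\ge\sqrt2\,Y_4^+$.

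Let $u_j$ be a minimizing sequence with $\|u_j\|_q=1$, and put $\lambda_j:=|u_j|^q\,d\mu_q$. By Ekeland's principle we may assume that $u_j$ satisfies the Euler--Lagrange equation up to an error that tends to zero in the dual of $\dot S^{1,2}$. Let $\mathcal B:=[0,1]\times[-1,1]^2$. After a dilation and a translation,
\[
\sup_\omega\lambda_j(\mathcal B+\omega)=\lambda_j(\mathcal B)=\tfrac12 .
\]
Pass to a subsequence with weak limit $U$, and suppose that $U=0$. For $\chi\in C_c^\infty(\Hp)$, testing with $\chi^2u_j$ gives
\[
\mE(\chi u_j)\le Y_q^+\,\lambda_j(\supp\chi)^{1-2/q}\,\|\chi u_j\|_q^2+o(1).
\]
If $\supp\chi$ lies in some $\mathcal B+\omega$, this forces $\|\chi u_j\|_q\to0$. The same holds if $\supp\chi\subset\{x>0\}$: this is trivial for $q=3$, and it follows from $S>Y_4^+$ for $q=4$. Covering $\mathcal B$ by such sets gives $\lambda_j(\mathcal B)\to0$, a contradiction.

So $U\ne0$. By the Brezis--Lieb lemma, $Y_q^+\ge\mE(U)+Y_q^+(1-\|U\|_q^q)^{2/q}$. This forces $\|U\|_q>0$, and then $\|U\|_q=1$ by strict concavity. Replace $U$ by $|U|$. By Lemma \ref{lem:reg} it is smooth and positive, and
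\begin{equation}\label{EL}
\mE(U,\phi)=Y_q^+\int U^{q-1}\phi\,d\mu_q\qquad\text{for all }\phi\in\dot S^{1,2}.
\end{equation}

\subsection{Asymptotics}
Let $\beta:=(q-1)/q>\frac12$ and $w:=U(U+\delta)^{\beta-1}$. Taking $\phi=U(U+\delta)^{2\beta-2}$ in \eqref{EL} gives
\[
(2\beta-1)\|w\|_q^2\le\int U^{q-2}w^2\,d\mu_q\le\int_{\rho\le r_0}U^{q-2+2\beta}\,d\mu_q+\|U1_{\rho>r_0}\|_q^{q-2}\,\|w\|_q^2 .
\]
Fix $r_0$ large and let $\delta\to0$. We obtain $F:=Y_q^+\int U^{q-1}d\mu_q<\infty$.

Next take $\phi=\min(U,\lambda)$. By \eqref{sobolev}, $\|\phi\|_4^2\le CF\lambda$, so $|\{U>\lambda\}|\le C\lambda^{-2}$. Hence $\int_{\rho\le r}U\le Cr^2$, which means that the $U_r$ are bounded in $L^1$ on compact sets. The functions $U_r/r$ solve \eqref{EL}, and their $L^4$ and boundary $L^3$ norms tend to zero on annuli. By Lemma \ref{lem:reg}(b), the $U_r$ are bounded on annuli for $r\geq 1$, so $U_r\le C\rho^{-2}$. They satisfy
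\[
\mE(U_r,\phi)=\int\phi\,d\lambda_r,\qquad d\lambda_r:=Y_q^+r^{2-q}U_r^{q-1}\,d\mu_q .
\]
By Lemma \ref{lem:reg}(a), they are precompact in $C^\infty_{loc}(\Hp\setminus\{0\})$. The measures $\lambda_r$ have mass $F$ and concentrate at the origin.

Let $U_\infty$ be a subsequential limit, and take $\psi$ with $\widehat\psi\in C_c^\infty(\{x>0,\ \tau\ne0\})$. Solving an ordinary differential equation for each $\xi$ gives a Schwartz function $\phi$ with $\Delta_b\phi=\psi$ and $X_1\phi|_{x=0}=0$. Green's identity gives $\widehat\phi(0,\xi)=\int_0^\infty g_\xi\widehat\psi\,dx$. Therefore
\[
\int U_\infty\psi=\lim\mE(U_r,\phi)=F\phi(0)=\frac F{(2\pi)^2}\iint g_\xi\,\widehat\psi\,dx\,d\xi .
\]
Since $U_\infty(x,\cdot)\in L^2(\R^2)$ for $x>0$ and $g_{-\xi}=g_\xi$, we conclude that $U_\infty=FG$. The limit is thus unique, and hence homogeneous. It is positive by Lemma \ref{lem:reg}(c). This proves Proposition \ref{prop:extremal}.\qed

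\section{The logarithmic coefficient}\label{sec:log}

By Lemma \ref{lem:normal}, the leading correction to $\mE$ is $K\int\mQ$, where
\[
\mQ(u):=x^2\big((X_2u)^2-(X_1u)^2\big)+\tfrac14u^2 .
\]
The function $\mQ(G)$ is homogeneous of degree $-4$, so $\int_{1<\rho<r}\mQ(G)=c_0\log r$ for a constant $c_0$.

\begin{prop}\label{prop:sign}
The constant $c_0$ is negative.
\end{prop}

We first express $c_0$ in terms of $m$. Set
\[
\varsigma(\xi):=\int_0^\infty\Big[x^2\big((\eta-x\tau)^2g_\xi^2-g_\xi'^2\big)+\tfrac14g_\xi^2\Big]dx .
\]
By \eqref{gbound}, $|\varsigma|\le C|\xi|^{-3}$. By \eqref{gxi}, $\varsigma=|\tau|^{-3/2}n(z)/m(z)^2$, where
\[
n(z):=\int_0^\infty\Big[s^2\big((z+s)^2f_z^2-f_z'^2\big)+\tfrac14f_z^2\Big]ds .
\]

\begin{Lem}\label{lem:k}
There is a compactly supported function $k$ on $\R^2$, bounded away from the origin, such that $k=c_0\log(1/\rho)+O(1)$ near the origin and $\widehat k=\varsigma+O(|\xi|^{-4})$ for $|\xi|\ge1$. Moreover,
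\[
c_0=\frac1{\pi^2}\int_\R\frac{n(z)}{m(z)^2}\,dz .
\]
\end{Lem}

\begin{Lem}\label{lem:n}
We have $12\,n=z^3m'-z^2m+z$. Furthermore,
\begin{equation}\label{tube}
\int_0^\infty\Big[\tfrac18-(z+s)\big(zs^2+\tfrac13s^3\big)\Big]f_z^2\,ds=-\tfrac32\,n(z).
\end{equation}
\end{Lem}

The two lemmas are proved at the end of the section. Formula \eqref{tube} is needed only in Section \ref{sec:example}.

\begin{proof}[Proof of Proposition \ref{prop:sign}]
Use Lemma \ref{lem:n}, integrate by parts, and note that $z^2/m=m-m'/m$ by \eqref{m}. This gives
\[
12\int_{-N}^N\frac n{m^2}=\Big[-\frac{z^3}m-2\log D-2\log m\Big]_{-N}^N+\int_{-N}^N\frac z{m^2}\,dz .
\]
By \eqref{masym}, the three terms in the bracket contribute $-2N^2$, $2N^2+\log2$ and $0$, up to $o(1)$. Hence
\begin{equation}\label{c0}
12\pi^2c_0=\log2-\int_0^\infty z\Big(\frac1{m(-z)^2}-\frac1{m(z)^2}\Big)dz .
\end{equation}
The variational formula in \eqref{m} shows that $m(-z)<m(z)$ for $z>0$. So the integrand is positive, and it suffices to show that its integral over $[0,1]$ exceeds $\log2$.

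Let $\gamma(s):=\frac35(1+z+s)$. Then $\gamma^2-\gamma'\le(z+s)^2$, because $\frac9{25}(1+r)^2-\frac35\le r^2$ for all real $r$. Therefore $0\le\int(f_z'+\gamma f_z)^2\le m(z)-\gamma(0)$. Thus $m(z)\ge\frac35(1+z)$, and
\[
\int_0^1\frac{z\,dz}{m(z)^2}\le\frac{25}9\Big(\log2-\frac12\Big)<0.54 .
\]

The test function $(1-\frac25s)_+^2$ gives $m(0)\le\frac8{15}+\frac{25}{168}<\frac7{10}$. The function $\mu(z):=m(-z)$ solves $\mu'=z^2-\mu^2$, and $(z+\frac{10}7)^{-1}+\frac13z^3$ is a supersolution of this equation for $z\ge0$. By comparison,
\[
\int_0^12z\,m(-z)\,dz\le2\Big(1-\frac{10}7\log\frac{17}{10}\Big)+\frac2{15}<0.62 .
\]
Jensen's inequality for the probability measure $2z\,dz$ now gives
\[
\int_0^1\frac{z\,dz}{m(-z)^2}>\frac1{2(0.62)^2}>1.30 .
\]
Since $1.30-0.54>\log2$, \eqref{c0} shows that $c_0<0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:k}]
Let $\chi\in C_c^\infty(\Hp)$ equal $1$ near the origin. Put $\Gamma_0:=\chi G$ and $\Gamma_j:=xX_j(\chi G)$ for $j=1,2$. Write $\Gamma^\omega$ for the translate of $\Gamma$ by $\omega$, and define
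\[
k(\omega):=\int_{\Hp}\Big(\Gamma_2\Gamma_2^\omega-\Gamma_1\Gamma_1^\omega+\tfrac14\Gamma_0\Gamma_0^\omega\Big).
\]
Since $|\Gamma_j|\le C\rho^{-2}$, the region $\rho\le4\rho(\omega)$ contributes $O(1)$, by scaling. Outside that region, $|\Gamma_j^\omega-\Gamma_j|\le C\rho(\omega)\rho^{-3}$, so replacing $\Gamma_j^\omega$ by $\Gamma_j$ costs $O(1)$. This gives the behavior of $k$.

If $\chi$ were identically $1$, then $\widehat k$ would equal $\varsigma$. Applying $\partial_y^4$ or $\partial_t^2$ to $(1-\chi)G$ or to $xX_j((1-\chi)G)$ gives a function whose $L^1(d\omega)$ norm is $O((1+x)^{-3})$. So the Fourier transforms of these three functions are $O(|\xi|^{-4}(1+x)^{-3})$. With \eqref{gbound}, this gives the estimate for $\widehat k$.

Finally, pair $k$ with $r^3\psi\circ\delta_r$, where $\psi\in C_c^\infty(\R^2)$ and $\int\psi=1$. By Plancherel's formula, as $r\to\infty$,
\[
c_0\log r+O(1)=\frac1{(2\pi)^2}\int_{1<|\xi|<r}\varsigma\,d\xi=\frac{4\log r}{(2\pi)^2}\int_\R\frac n{m^2}\,dz .
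\]
The last step uses $d\xi=|\tau|^{1/2}dz\,d\tau$ and $|\xi|=|\tau|^{1/2}(1+|z|)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:n}]
We use moment identities of the kind found in \cite[Section 2]{HKN}. Let $h:=f_z^2$ and $V:=(z+s)^2$. Then $h'''=4Vh'+2V'h$, with $h(0)=1$, $h'(0)=-2m$ and $h''(0)=2m^2+2z^2$. Multiplying by a polynomial $p(s)$ and integrating by parts gives
\[
\int_0^\infty\big(4Vp'+2V'p-p'''\big)h\,ds=2p(0)m'+2p'(0)m+p''(0).
\]
The choices $p=\frac13(s^2-sz+z^2)$ and $p=s^3$ give, respectively,
\[
I:=\int s^2(z+s)h=\tfrac16(z^2m'-zm+1),\qquad\int h=\int s^2(z+s)\big(2z+\tfrac83s\big)h .
\]
Since $(Vf_z^2-f_z'^2)'=V'h$, we also have $\int s^2(Vf_z^2-f_z'^2)=-\frac23\int s^3(z+s)h$. It follows that $n=\frac12zI$, and that the left side of \eqref{tube} equals $-\frac34zI$.
\end{proof}

\section{Proofs of Theorems \ref{thm:sphere} and \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
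Fix a point of $\Sigma$ and use the coordinates of Lemma \ref{lem:normal}. By CR invariance we may compute with $\theta_0$. For $u$ supported in the chart,
\[
\mF(u)=\mE(u)+K\int\mQ(u)+O\Big(\int\rho^3|\nabla_bu|^2+\int\rho\,u^2+\oint\rho^2u^2\Big).
\]
The volume form is $dx\,dy\,dt$, and $d\sigma=\sqrt{a^{11}}\,dy\,dt=(1+O(\rho^3))\,dy\,dt$.

Let $u_\eps:=\eps^{-1}\chi\cdot(U\circ\delta_{1/\eps})$, where $\chi$ is a fixed cutoff equal to $1$ near the origin. By Proposition \ref{prop:extremal},
\[
|u_\eps|\le C\eps(\eps+\rho)^{-2},\qquad|\nabla_bu_\eps|\le C\eps(\eps+\rho)^{-3}.
\]
Hence $\mE(u_\eps)=Y_q^++O(\eps^2)$ and $\|u_\eps\|_q=1+O(\eps^2)$, and the three error terms are $O(\eps^2)$. Also
\[
\int_{r<\rho<er}\mQ(U)=\int_{1<\rho<e}\mQ(U_r)\longrightarrow c_0F^2\quad\text{as }r\to\infty,
\]
so that
\[
\int\mQ(u_\eps)=\eps^2\int_{\rho<1/\eps}\mQ(U)+O(\eps^2)=\big(c_0F^2+o(1)\big)\,\eps^2\log\frac1\eps .
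\]
Since $K=4H_{cr}(0)$, we obtain
\begin{equation}\label{expansion}
\frac{\mF(u_\eps)}{\|u_\eps\|_q^2}=Y_q^++\big(4c_0F^2H_{cr}(0)+o(1)\big)\,\eps^2\log\frac1\eps .
\end{equation}
Letting $\eps\to0$ gives $Y_q(M)\le Y_q^+$, and Proposition \ref{prop:aubin} completes the proof of (a). Part (b) follows from \eqref{expansion} and Proposition \ref{prop:sign}.

For (c), take a point where $\alpha$ attains its maximum on the given component of $\Sigma$. There $e_1\alpha=0$, so \eqref{Hcr} gives $H_{cr}\ge\frac14R-|A_{11}|>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
The standard contact form on $\mathbb{S}^3$ has $R=2$ and $A_{11}=0$. Thus $\lambda_{1,D}(L)\ge\frac12$, and all three parts of Theorem \ref{thm:main} apply.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:clifford}]
Here $R=2$ and $H=0$. Let $\beta:=\arg\zeta^2$. Then $|\nabla_b\beta|^2=|\zeta^1|^2/(2|\zeta^2|^2)$, which is less than $\frac12$ in the interior. Suppose that $u\ge0$ is a minimizer invariant under the rotations of $\zeta^2$, with $\|u\|_q=1$. Both $\phi=u\cos\beta$ and $\phi=u\sin\beta$ satisfy $\int u^{q-1}\phi\,d\mu_q=0$. For each of them, the second variation gives
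\[
\mF(\phi)\ge(q-1)\mF(u)\int u^{q-2}\phi^2\,d\mu_q .
\]
Adding the two inequalities, we get $\mF(u)+\int u^2|\nabla_b\beta|^2\ge2\mF(u)$. This is impossible, since $\int u^2|\nabla_b\beta|^2<\frac12\int u^2\le\mF(u)$.
\end{proof}

\section{A manifold without a minimizer}\label{sec:example}

In this section we prove Theorem \ref{thm:example}. Let $\T:=\R^2/(\ell\mathbb Z\times\ell^2\mathbb Z)$, and let $\kappa$ be a smooth positive function on $[0,d]$. Let $p$ and $r$ solve $v''=-\kappa v$ with $p(0)=r'(0)=1$ and $p'(0)=r(0)=0$. On $M:=[0,d]\times\T$ set
\[
\theta:=p\,dt+r\,dy,\qquad J\partial_x:=p\,\partial_y-r\,\partial_t .
\]
The admissible coframe $\theta^1:=(dx+i(p'dt+r'dy))/\sqrt2$ satisfies $d\theta=i\theta^1\wedge\theta^{\bar1}$ and $d\theta^1=-\frac{i\kappa}2(\theta^1+\theta^{\bar1})\wedge\theta$. So the connection form is $-\frac{i\kappa}2\theta$, and $R=\kappa/2$. On the boundary, $H=\alpha=0$ and $\Imag A_{11}=\kappa/2$, so $H_{cr}=-\frac38\kappa$. Moreover $d\sigma=dy\,dt$ and
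\[
\mF(u)=\int_M\Big(u_x^2+(pu_y-ru_t)^2+\frac\kappa8u^2\Big)\,dx\,dy\,dt .
\]

We will take $\kappa$ equal to a small constant $\kappa_0$ in a collar of the boundary, and very large just beyond the collar. For $\kappa_0\in[0,1]$ and $b\in[1,\infty]$, let $v$ be as in \eqref{subell} with $\kappa=\kappa_0$, and set
\[
a_\xi(f):=\int_0^1\Big(f'^2+\big(v^2+\tfrac{\kappa_0}8\big)f^2\Big)dx+bf(1)^2,\qquad S_{\kappa_0,b}(\xi):=\sup_f\frac{f(0)^2}{a_\xi(f)} .
\]
The value $b=\infty$ stands for the constraint $f(1)=0$. Let $\mS_{\kappa_0,b}$ be the Fourier multiplier on $\T$ with symbol $S_{\kappa_0,b}$.

\subsection{The flat collar}
\begin{Lem}\label{lem:flat}
If $\ell$ is large, there is $c>0$ such that, for all $f\ge0$ on $\T$,
\begin{equation}\label{dual}
\langle f,\mS_{0,\infty}f\rangle\le\frac1{Y_3^+}\|f\|_{L^{3/2}}^2-c\|f\|_{L^1}^2 .
\end{equation}
\end{Lem}

\begin{proof}
Let $n_\xi$ solve the same equation as $g_\xi$, with $n_\xi(0)=1$ and $n_\xi'(0)=0$. It is nondecreasing. Define $h$ on $\{0\le x\le1\}$ by $\widehat h=g_\xi(1)\,n_\xi(x)/n_\xi(1)$. By \eqref{gbound}, $h$ is smooth and tends to zero at infinity. It satisfies $\Delta_bh=0$, with $X_1h=0$ on $\{x=0\}$ and $h=G$ on $\{x=1\}$. So $h>0$ by the maximum principle and Hopf's lemma.

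The trace of $G^D:=G-h$ on $\{x=0\}$ has Fourier transform $S_{0,\infty}$. For small $\delta>0$, the function $\cos x\cdot\exp(-\delta\sqrt{1+y^2+t^2})$ is a strict supersolution with zero Neumann data. By comparison, $G^D$ decays exponentially. From now on we regard $G$, $G^D$ and $h$ as functions of $\omega$ on $\{x=0\}$.

For $\phi\in C_c^\infty(\R^2)$, the single layer potential $u$ defined by $\widehat u=g_\xi\widehat\phi$ satisfies $\mE(u)=\oint u\phi$. The definition of $Y_3^+$ and H\"older's inequality give
\begin{equation}\label{HLS}
\iint G(\omega-\omega')\phi(\omega)\phi(\omega')\,d\omega\,d\omega'\le\frac1{Y_3^+}\|\phi\|_{L^{3/2}}^2 .
\end{equation}
Choose $\chi\ge0$ in $C_c^\infty((-\frac12,\frac12)^2)$, positive on $[-\frac13,\frac13]^2$, with $\int\chi^2=1$. Put $\Phi(\omega):=\int\chi(a)\chi(a+\omega)\,da$ and $\Phi_\ell:=\Phi\circ\delta_{1/\ell}$. On the cell $\mathcal C:=\delta_\ell([-\frac12,\frac12]^2)$ we have $\Phi_\ell\ge c_1>0$ and $1-\Phi_\ell\le C\rho^2/\ell^2$, with constants independent of $\ell$.

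Let $f\ge0$ be smooth and periodic. Apply \eqref{HLS} to $\phi=\chi(\delta_{1/\ell}(\cdot-a))f$ and average over $a\in\T$. Since $\frac32<2$, Minkowski's inequality bounds the average of $\|\phi\|_{L^{3/2}}^2$ by $\|f\|_{L^{3/2}(\T)}^2$. Therefore
\[
\int_\T\int_{\mathcal C}(G\Phi_\ell)(\omega')f(\omega)f(\omega-\omega')\,d\omega'\,d\omega\le\frac1{Y_3^+}\|f\|_{L^{3/2}}^2 .
\]
The kernel of $\mS_{0,\infty}$ is the periodization of $G^D$, which is at most $G^D+Ce^{-c\ell}$ on $\mathcal C$. So it suffices to show that $G\Phi_\ell-G^D\ge c\ell^{-2}$ on $\mathcal C$ for large $\ell$, with $c$ independent of $\ell$.

Fix $\rho_0$ such that $G^D\le\frac12c_1G$ for $\rho\ge\rho_0$. In that range, $G\Phi_\ell-G^D\ge\frac12c_1G\ge c\ell^{-2}$ on $\mathcal C$. For $\rho\le\rho_0$,
\[
G\Phi_\ell-G^D=h-G(1-\Phi_\ell)\ge\min_{\rho\le\rho_0}h-C\ell^{-2}.
\]
This proves \eqref{dual} for smooth $f$, and the general case follows by approximation.
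\end{proof}

\subsection{The curved collar}
Fix $\ell$ as in Lemma \ref{lem:flat}.

\begin{Lem}\label{lem:curved}
There are $\kappa_0>0$ and $b<\infty$ such that \eqref{dual} holds for $\mS_{\kappa_0,b}$, with $c/2$ in place of $c$.
\end{Lem}

\begin{proof}
We claim that for large $|\xi|$, uniformly in $\kappa_0$ and $b$,
\begin{equation}\label{symbol}
S_{\kappa_0,b}(\xi)=g_\xi(0)+\tfrac32\kappa_0\,\varsigma(\xi)+O(|\xi|^{-4}).
\end{equation}
Let $g$ be $g_\xi$ times a fixed cutoff that equals $1$ near $x=0$ and vanishes near $x=1$. Put $E:=-g''+(v^2+\frac{\kappa_0}8)g$. Since $g'(0)=-1$,
\[
S_{\kappa_0,b}=\sup_f\big(2f(0)-a_\xi(f)\big)=2g(0)-a_\xi(g)+\sup_\phi\Big(-2\int_0^1E\phi-a_\xi(\phi)\Big).
\]
Taylor's formula gives
\[
v^2=(\eta-x\tau)^2-\kappa_0(\eta-x\tau)\big(\eta x^2-\tfrac13\tau x^3\big)+O\big(x^4(|\eta|+x|\tau|)^2\big).
\]
With \eqref{gbound} and \eqref{tube}, this yields
\[
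a_\xi(g)=g_\xi(0)-\tfrac32\kappa_0\varsigma+O(|\xi|^{-5}),\qquad\|E\|_{L^2}^2\le C|\xi|^{-3}.
\]
By \eqref{subell}, the last supremum lies between $0$ and $C|\xi|^{-1}\|E\|_{L^2}^2$. This proves \eqref{symbol}.

By \eqref{symbol} and Lemma \ref{lem:k}, the function $S_{\kappa_0,b}-S_{0,\infty}-\frac32\kappa_0\widehat k$ is bounded by $C(1+|\xi|)^{-4}$, which is summable over the dual lattice. It also tends to zero pointwise as $(\kappa_0,b)\to(0,\infty)$. So the kernel of $\mS_{\kappa_0,b}-\mS_{0,\infty}$ is $\frac32\kappa_0$ times the periodization of $k$, plus a function that tends to zero uniformly. Since $c_0<0$, the function $k$ is bounded above. Hence this kernel is at most $c/2$ when $\kappa_0$ is small and $b$ is large.
\end{proof}

\subsection{Proof of Theorem \ref{thm:example}}
Fix $\kappa_0$ and $b$ as in Lemma \ref{lem:curved}. Take $\kappa=\kappa_0$ on $[0,1]$. On $[1,2]$, take $\kappa$ equal to $1$ near $x=2$ and so large just beyond $x=1$ that
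\[
\int_1^2\Big(f'^2+\frac\kappa8f^2\Big)dx\ge bf(1)^2\qquad\text{for all }f .
\]
Define $\kappa$ on $[d-2,d]$ by reflection.

We choose $d$ and the middle part of $\kappa$ so that the fundamental matrix of $v''=-\kappa v$ over $[0,d]$ is the identity. To see that this is possible, consider the fundamental matrices of all smooth positive $\kappa$ that equal $1$ near both ends of an interval of any length. They form a semigroup in $SL_2(\R)$. Perturbing $\kappa=1$ on $[0,2\pi]$ gives a neighborhood of the identity, because $\cos^2x$, $\cos x\sin x$ and $\sin^2x$ are linearly independent. So the semigroup is all of $SL_2(\R)$. With this choice, the two ends of $M$ are isomorphic under $(x,y,t)\mapsto(d-x,y,-t)$.

Let $0\le u\in S^{1,2}(M)$. Let $u_0$ and $u_1$ be its traces on the two boundary tori, and let $\mF_0$ and $\mF_1$ be the parts of $\mF(u)$ over $[0,2]$ and $[d-2,d]$. Expanding in Fourier series and using the Cauchy--Schwarz inequality, we get
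\[
\langle u_0,f\rangle^2\le\mF_0\,\langle f,\mS_{\kappa_0,b}f\rangle .
\]
Take $f=u_0^2$. Lemma \ref{lem:curved} gives $\mF_0>Y_3^+\|u_0\|_{L^3}^2$ unless $u_0=0$, and the same holds at the other end. Hence, whenever $\|u\|_3\neq0$,
\[
\mF(u)\ge\mF_0+\mF_1>Y_3^+\big(\|u_0\|_{L^3}^2+\|u_1\|_{L^3}^2\big)\ge Y_3^+\|u\|_3^2 .
\]
Replacing $u$ by $|u|$ covers functions of any sign. Since $R>0$, we have $\lambda_{1,D}(L)>0$, and Theorem \ref{thm:main}(a) gives $Y_3(M)\le Y_3^+$. So $Y_3(M)=Y_3^+$, and the infimum is not attained.\qed

\end{document}
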